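\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf1}
\newcommand{\Sg}{\mathfrak S}
\title{Fixed-endpoint triple singular series by a first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Write $\Sg$ for the Hardy--Littlewood singular series. U\u{g}urdo\u{g}an
recently evaluated the sum of $\Sg(\{0,a,h\})$ over $0<a<h$ for
$h=3\cdot2^k$, with an error $O((\log h)^{8/9+\varepsilon})$. We give a
short proof that also lowers the exponent: for $h=2^i3^j$ with $i,j\ge1$,
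\[
\sum_{1\le a<h}\Sg(\{0,a,h\})
=\Sg(\{0,h\})(h-\log h)
+O\bigl((\log h)^{8/(3\pi)}(\log\log h)^3\bigr).
\]
One lattice point count gives both main terms and leaves a sawtooth sum
over pairs of divisors. Classical exponential sum bounds handle the pairs
with a large product, and a first moment argument going back to Hooley
handles the rest.
\end{abstract}

\section{Introduction and main result}\label{sec:intro}
Hardy and Littlewood \cite{HL} attached to each finite set $\mathcal H$ of
integers the singular series
\[
\Sg(\mathcal H)=\prod_p
\left(1-\frac{\#(\mathcal H\bmod p)}p\right)
\left(1-\frac1p\right)^{-\#\mathcal H}.
\]
We are concerned with
\[
A_3(h)=\sum_{1\le a<h}\Sg(\{0,a,h\}),\qquad \Sigma(h)=\Sg(\{0,h\}).
\]
The leading term $h\Sigma(h)$ of $A_3(h)$ is due to Odlyzko, Rubinstein and
Wolf \cite[Theorem~3]{ORW}. For $h=6\cdot2^j$, U\u{g}urdo\u{g}an
\cite[Theorem~1.1]{U} proved that
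\begin{equation}\label{eq:old}
A_3(h)=\Sigma(h)(h-\log h)+O\bigl((\log h)^{8/9}(\log\log h)^{5/2}\bigr);
\end{equation}
further history is given in \cite[\S1]{U}. In the analogous sum over pairs,
Friedlander and Goldston \cite{FG} obtained the logarithmic term with an
error $O((\log h)^{2/3})$.

The purpose of this note is to give a simpler proof of \eqref{eq:old}.
The argument yields slightly more. All implied constants are absolute.

\begin{theorem}\label{th:main}
As $h\to\infty$ through the integers $2^i3^j$ with $i,j\ge1$,
\[
A_3(h)=\Sigma(h)(h-\log h)+O\bigl((\log h)^{8/(3\pi)}(\log\log h)^3\bigr).
\]
\end{theorem}

This contains \eqref{eq:old} because $\pi>3$. No result of \cite{U} is
assumed, but several ideas are taken from it: the reduction to two additive
convolutions, the factorization of the divisor weight, the use of
Popoviciu's formula, the treatment of large divisors by reciprocity and
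bounds of Weil and Vinogradov type, and the grouping of divisors by their
product.

The main change concerns small divisors. They are treated in
\cite[\S\S4--7]{U} by reciprocal energies of primes, bilinear estimates
outside a set of exceptional moduli, and a second moment. We replace all
of this by Lemma~\ref{lem:moment}, which needs only the theorems of Mertens
and Brun--Titchmarsh. The exponential sum over \emph{all} factorizations of
a squarefree integer is a product over its prime factors, and each factor
has mean modulus about $4/\pi$. This way of using the Chinese remainder
theorem is Hooley's \cite{Hooley}. It was developed by Fouvry and Michel
\cite{FM}, and Lemma~\ref{lem:moment} is a logarithmically weighted instance
of the principle stated by Kowalski and Soundararajan
\cite[Theorem~1.4]{KS}. Martin and Sitar \cite{MS} applied Hooley's method
to sums of the present kind, with $\sqrt2$ in place of $4/\pi$; that
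constant is too large to give \eqref{eq:old}.

There are two further simplifications. Lemma~\ref{lem:count} produces the
logarithmic term directly, so the centering, dyadic differencing and
separate linear sum of \cite[\S\S2,~8]{U} are not needed.
Lemma~\ref{lem:long} treats at once the two ranges that are handled by
different methods in \cite[Lemmas~3.3--3.5]{U}.

\section{Arithmetic preliminaries and the sawtooth sum}\label{sec:prelim}
Throughout, $M$ is a large integer with no prime factor above $3$, and
$L=\log M$. The letters $p$ and $\ell$ denote primes, and
$\e(t)=\exp(2\pi it)$. Let $\psi(t)=\{t\}-\frac12$ for $t\notin\mathbb Z$
and $\psi(t)=0$ for $t\in\mathbb Z$, so that $\psi$ is odd. A bar in a
numerator denotes an inverse modulo the denominator. For coprime
$d,e\ge1$ one has the reciprocity law
\begin{equation}\label{eq:recip}
\frac{\bar e}d+\frac{\bar d}e\equiv\frac1{de}\pmod1.
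\end{equation}
We use the Erd\H os--Tur\'an inequality in the following form, which is
immediate from Vaaler's approximation to $\psi$ \cite[Theorem~18]{Vaaler}.
For finitely many real $x_i$, weights $w_i\ge0$ and any $H\ge1$,
\begin{equation}\label{eq:ET}
\sum_iw_i\psi(x_i)\ll\frac1H\sum_iw_i
+\sum_{1\le\nu\le H}\frac1\nu\Bigl|\sum_iw_i\e(\nu x_i)\Bigr|.
\end{equation}

Let $\lambda$ be the multiplicative function, supported on squarefree
integers coprime to $6$, with $\lambda(p)=1/(p-3)$ for $p\ge5$. Put
\[
f(n)=\sum_{d\mid n}\lambda(d),\qquad
C(M)=\sum_{1\le n<M}f(n)f(M-n),\qquad
P=\prod_{p\ge5}\Bigl(1+\frac{2\lambda(p)}p\Bigr).
\]
We have $\lambda(n)=\sum_{ak=n}v(a)/k$, where $v$ is multiplicative and
$\sum_{i\ge0}v(p^i)X^i=(1+\lambda(p)X)(1-X/p)$. Thus $v(p)$ and $v(p^2)$ are
$O(p^{-2})$, and $v(p^i)=0$ for $i\ge3$. Since
$(1+\lambda(p))(1-1/p)=1+2\lambda(p)/p$ for $p\ge5$, it follows that
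\[
\sum_a|v(a)|a^{1/4}<\infty,\qquad \sum_av(a)=\frac P3.
\]
This has two consequences. First, $\sum_{k\le x/a}1/k=\log x+O(\log2a)$ gives
\begin{equation}\label{eq:mass}
\sum_{n\le x}\lambda(n)=\frac P3\log x+O(1)\qquad(x\ge1).
\end{equation}
In particular, $\lambda$ has bounded mass on each dyadic interval. Second,
$\sum_{a>L^8}|v(a)|\ll L^{-2}$. So for any interval $I\subset[1,M]$ and any
function $\xi$ with $|\xi|\le1$,
\begin{equation}\label{eq:unweight}
\sum_{n\in I}\lambda(n)\xi(n)\ll\frac1L+
\max_{a\le L^8}\Bigl|\sum_{k\in I/a}\frac{\xi(ak)}k\Bigr|.
\end{equation}

\begin{lemma}\label{lem:count}
We have $C(M)=PM-\frac P3L-2S+O(1)$, where
\[
S=\sum_{\substack{d,e\le M\\(d,e)=1}}\lambda(d)\lambda(e)\psi(M\bar e/d).
\]
\end{lemma}
\begin{proof}
Expanding $f$ gives $C(M)=\sum_{d,e\le M}\lambda(d)\lambda(e)B(d,e)$, where
$B(d,e)$ is the number of solutions of $dx+ey=M$ in positive integers. We
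may assume $(de,6)=1$. Then $(de,M)=1$, so only coprime pairs $d,e$ occur.

The number of integers in $[\alpha,\beta]$, with endpoints given weight
$\frac12$, is $\beta-\alpha-\psi(\beta)+\psi(\alpha)$. The solutions with
$x,y\ge0$ are given by $y=M\bar e+dt$ with $t$ an integer between
$\alpha=-M\bar e/d$ and $\beta=\alpha+M/(de)$. By \eqref{eq:recip},
$\beta\equiv M\bar d/e\pmod1$. There is a solution with $y=0$ exactly when
$d=1$, and one with $x=0$ exactly when $e=1$. We obtain Popoviciu's formula
in the form
\[
B(d,e)=\frac M{de}-\frac{\one_{d=1}+\one_{e=1}}2
-\psi(M\bar e/d)-\psi(M\bar d/e).
\]
Multiply by $\lambda(d)\lambda(e)$ and sum over coprime $d,e\le M$. The
first term gives $PM+O(1)$, because
$\sum_{(d,e)=1}\lambda(d)\lambda(e)/(de)=P$ and
$\sum_{d>M}\lambda(d)/d\ll1/M$. The second gives $-\frac P3L+O(1)$ by
\eqref{eq:mass}. Each of the last two gives $-S$.
\end{proof}

\section{Two ranges of large divisor products}\label{sec:large}
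Put $Y=\exp(L^{2/3}\log L)$, which exceeds any fixed power of $L$ when $M$
is large. Write $S=S_1+S_2+S_3$ according to the conditions
\[
S_1:\ de>Y,\ e>d^{2/3};\qquad
S_2:\ de>Y,\ e\le d^{2/3};\qquad
S_3:\ de\le Y.
\]
We find cancellation in $S_1$ by summing over $e$, and in $S_2$ by summing
over $d$.

\begin{lemma}\label{lem:weil}
We have $S_1\ll1$.
\end{lemma}
\begin{proof}
We first show that for $(b,d)=1$ and every bounded interval $I$,
\begin{equation}\label{eq:inverse}
\sum_{k\in I,\ (k,d)=1}\psi(b\bar k/d)\ll d^{3/5}.
\end{equation}
Complete periods contribute nothing, since $\psi$ is odd. So we may suppose
that $d\ge2$ and that $I$ has length at most $d$. Weil's bound for incomplete
Kloosterman sums (see \cite[Lemma~1]{DM}) then reads
\[
\sum_{k\in I,\ (k,d)=1}\e(\nu b\bar k/d)
\ll(\nu,d)^{1/2}d^{1/2}\tau(d)\log d,
\]
with $\tau$ the divisor function. As
$\sum_{\nu\le d}(\nu,d)/\nu\ll\tau(d)\log d$, inequality \eqref{eq:ET} with
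$H=d$ gives \eqref{eq:inverse}.

Now fix $d$ with $\lambda(d)\ne0$. In $S_1$ the variable $e$ runs over
$E<e\le M$, where $E=\max(d^{2/3},Y/d)$. Note that $d^{3/5}\le E^{9/10}$ and
$E\ge Y^{2/5}$. Apply \eqref{eq:unweight} with
$\xi(e)=\psi(M\bar e/d)\one_{(e,d)=1}$; only $a$ coprime to $d$ matter. By
\eqref{eq:inverse} with $b=M\bar a$ and partial summation, the sum over
$e$ is
\[
\ll L^{-1}+L^8d^{3/5}/E\le L^{-1}+L^8Y^{-1/25}\ll L^{-1}.
\]
The lemma follows on summing over $d$ with \eqref{eq:mass}.
\end{proof}

For $S_2$ we quote two classical estimates. Let $R\ge2$ and $T>0$, and let
$\Phi$ be a smooth real function on $[R,2R]$ with
\begin{equation}\label{eq:deriv}
6^{-r}T\le\frac{t^r|\Phi^{(r)}(t)|}{r!}\le T\qquad(R\le t\le2R,\ r\ge1).
\end{equation}
Then for every interval $J\subset(R,2R]$, with an absolute $c>0$,
\begin{equation}\label{eq:classical}
\sum_{n\in J}\e(\Phi(n))\ll
\begin{cases}
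R^{29/30}+R/T,&T\le R^4,\\
R\exp\bigl(-c(\log R)^3/(\log T)^2\bigr),&T>R^4.
\end{cases}
\end{equation}
The first line follows from van der Corput's bound $T^{1/30}R^{5/6}+R/T$
\cite[Theorem~2.9, $q=3$]{GK}. The second is Vinogradov's bound
\cite[Theorem~8.25]{IK}. The next lemma has an analogue for primes in
\cite[\S1.3]{MRSTT}, proved by the same division into cases.

\begin{lemma}\label{lem:integral}
Let $q\ge1$ and $s$ be integers, let $0<F\le M^2$, and let
$I\subset[qY^{1/6},M]$ be an interval. Then
\[
\sum_{\substack{k\in I\\k\equiv s\bmod q}}\frac{\e(F/k)}k
=\frac1q\int_I\frac{\e(F/t)}t\,dt+O\Bigl(\frac1{qL}\Bigr).
\]
\end{lemma}
\begin{proof}
Put $\theta=\{s/q\}$ and
\[
\Phi(t)=\frac F{q(t+\theta)},\qquad w(t)=\frac{\e(\Phi(t))}{t+\theta}.
\]
Write $k=q(n+\theta)$ and change the variable of integration in the same
way. The new range splits into $O(L)$ intervals $J\subset(R,2R]$ with
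$Y^{1/7}\le R\le M$, and it is enough to prove for each of them that
\begin{equation}\label{eq:piece}
\sum_{n\in J}w(n)-\int_Jw(t)\,dt\ll L^{-2}.
\end{equation}
Let $T=F/(qR)$. On $J$ we have $w\ll1/R$ and $w'\ll(1+T)/R^2$, so the
difference is $O((1+T)/R)$. This proves \eqref{eq:piece} when $T\le L^2$.

When $T>L^2$, the sum and the integral are both small. The substitution
$u=\Phi(t)$ turns the integral into $\int\e(u)\,du/u$ over an interval on
which $u\ge T/3$, and this is $O(1/T)$. For the sum, \eqref{eq:deriv} holds
because
\[
\frac{t^r|\Phi^{(r)}(t)|}{r!}
=T\,\frac R{t+\theta}\Bigl(\frac t{t+\theta}\Bigr)^r.
\]
Also $\log T\le2L$, so $(\log R)^3/(\log T)^2\gg(\log L)^3$. In either case
the bound in \eqref{eq:classical} is therefore $O(R/L^2)$, and partial
summation gives \eqref{eq:piece}.
\end{proof}

\begin{lemma}\label{lem:long}
We have $S_2\ll(\log L)^3$.
\end{lemma}
\begin{proof}
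Fix $e$ with $\lambda(e)\ne0$ and an integer $1\le\nu\le L^2$. In $S_2$ the
variable $d$ runs over an interval $I$ on which $d^{5/3}\ge de>Y$, and hence
$d/e\ge d^{1/3}>Y^{1/5}$. Let $a\le L^8$ be coprime to $e$. Then
$I/a\subset[eY^{1/6},M/a]$. For $d=ak$ with $(k,e)=1$, \eqref{eq:recip} gives
\[
\e(\nu M\bar e/d)=\e(F/k)\,\e(-\nu M\overline{ak}/e),\qquad
F=\frac{\nu M}{ae}.
\]
The last exponential depends only on $k\bmod e$. Apply
Lemma~\ref{lem:integral} to each reduced class. Since $(Ma,e)=1$, we get
\[
\sum_{\substack{k\in I/a\\(k,e)=1}}\frac{\e(\nu M\bar e/(ak))}k
=\frac{c_e(\nu)}e\int_{I/a}\frac{\e(F/t)}t\,dt+O(1/L),
\]
where $c_e(\nu)$ is the Ramanujan sum, so that
$|c_e(\nu)|\le(e,\nu)\le\min(e,\nu)$. The integral equals $\int\e(u)\,du/u$
over an interval on which $u\ge Fa/M\ge1/e$, so it is $O(\log2e)$. By
\eqref{eq:unweight},
\[
\sum_{d\in I,\ (d,e)=1}\lambda(d)\e(\nu M\bar e/d)
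\ll\min(1,\nu/e)\log2e+1/L.
\]
Multiplying by $\lambda(e)$ and summing over $e\le M$ in dyadic intervals
gives $O((\log2\nu)^2)$. The weights in $S_2$ have total mass $O(L^2)$, so
\eqref{eq:ET} with $H=L^2$ completes the proof.
\end{proof}

\section{A first moment over small divisor products}\label{sec:moment}
For squarefree $n$ and an integer $b$ define
\[
\rho(b;n)=\sum_{de=n}\e(b\bar e/d).
\]
If $de=n$, the Chinese remainder theorem gives
$\bar e/d\equiv\sum_{\ell\mid d}\overline{(n/\ell)}/\ell\pmod1$. Hence
\begin{equation}\label{eq:product}
\rho(b;n)=\prod_{\ell\mid n}\Bigl(1+\e\bigl(b\,\overline{(n/\ell)}/\ell\bigr)\Bigr).
\end{equation}
In particular, if $km$ is squarefree, $\bar m$ is the inverse of $m$ modulo
$k$, and $\omega(m)$ is the number of prime factors of $m$, then
\begin{equation}\label{eq:twist}
|\rho(b;km)|\le2^{\omega(m)}|\rho(b\bar m;k)|.
\end{equation}

\begin{lemma}\label{lem:moment}
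Uniformly for integers $b\ge1$ and real $x\ge16$,
\[
\sum_{n\le x}\lambda(n)|\rho(b;n)|
\ll f(b)(\log x)^{4/\pi}(\log\log x)^{2-4/\pi}.
\]
\end{lemma}
\begin{proof}
Let $V(y)$ be the sum of $\lambda(n)|\rho(b;n)|$ over all squarefree $n$
whose largest prime factor lies in $(y,y^2]$. It suffices to show, for $y$
above an absolute constant $y_0$, that
\begin{equation}\label{eq:V}
V(y)\ll f(b)(\log y)^{4/\pi}(\log\log y)^{2-4/\pi}.
\end{equation}
Indeed, these bounds decrease geometrically along $y=x^{1/2},x^{1/4},\dots$,
and only finitely many squarefree $n$ have no prime factor above $y_0^2$.

Put $z=y^{1/(12\log\log y)}$. Write $n=kmp$, where $p$ is the largest prime
factor of $n$, the prime factors of $k$ are at most $z$, and those of $m$
lie in $(z,y^2]$. With $k$ and $m$ so restricted, \eqref{eq:twist} gives
\begin{equation}\label{eq:kmp}
V(y)\ll\sum_m2^{\omega(m)}\lambda(m)\sum_k\lambda(k)
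\sum_{y<p\le y^2}\frac{|\rho(b\,\overline{mp};k)|}p.
\end{equation}

Suppose first that $k\le\sqrt y$. The Brun--Titchmarsh inequality
\cite[Theorem~2]{MV} says that for $t>k$ a reduced class modulo $k$ contains
at most $2t/(\varphi(k)\log(t/k))$ primes up to $t$. By partial summation,
the sum of $1/p$ over $y<p\le y^2$ in such a class is $O(1/\varphi(k))$.
The innermost sum in \eqref{eq:kmp} is therefore $O(\gamma(k))$, where
\[
\gamma(k)=\frac1{\varphi(k)}\sum_{\substack{r\bmod k\\(r,k)=1}}|\rho(br;k)|
=\prod_{\ell\mid k}\frac1{\ell-1}\sum_{r=1}^{\ell-1}|1+\e(br/\ell)|
\]
by \eqref{eq:product} and the Chinese remainder theorem. For $\ell\nmid b$,
\[
\gamma(\ell)=\int_0^1|1+\e(t)|\,dt+O(1/\ell)=\frac4\pi+O(1/\ell).
\]
For $\ell\mid b$ we have $\gamma(\ell)=2$, and
$1+2\lambda(\ell)\le(1+\lambda(\ell))(1+\frac4\pi\lambda(\ell))$. So by
Mertens' theorem these $k$ contribute to the sum over $k$ and $p$ an amount
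\[
\ll\prod_{\ell\le z}\bigl(1+\gamma(\ell)\lambda(\ell)\bigr)
\ll f(b)(\log z)^{4/\pi}.
\]

For $k>\sqrt y$ the innermost sum is trivially $O(2^{\omega(k)})$, and we
use Rankin's trick with $\eta=1/\log z$. Here $y^{\eta/2}=(\log y)^6$, and
$\ell^\eta<3$ for $\ell\le z$. Thus
\[
\sum_{k>\sqrt y}2^{\omega(k)}\lambda(k)
\le y^{-\eta/2}\prod_{\ell\le z}\bigl(1+2\ell^\eta\lambda(\ell)\bigr)
\ll\frac{(\log z)^6}{(\log y)^6}\le1.
\]

Finally,
$\sum_m2^{\omega(m)}\lambda(m)=\prod_{z<\ell\le y^2}(1+2\lambda(\ell))
\ll(\log\log y)^2$. We conclude that
$V(y)\ll f(b)(\log z)^{4/\pi}(\log\log y)^2$, which gives \eqref{eq:V}.
\end{proof}

\begin{proposition}\label{prop:conv}
We have $C(M)=PM-\frac P3L+O\bigl(L^{8/(3\pi)}(\log L)^3\bigr)$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:count}, \ref{lem:weil} and~\ref{lem:long}, it remains to
bound $S_3$. Since $Y\le M$, this sum runs over every factorization $n=de$
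of every squarefree $n\le Y$, with weight $\lambda(d)\lambda(e)=\lambda(n)$.
Apply \eqref{eq:ET} with $H=L^2$ and then Lemma~\ref{lem:moment}. As
$f(\nu M)=f(\nu)$ and $\log Y=L^{2/3}\log L$, we obtain
\[
S_3\ll1+\sum_{\nu\le L^2}\frac1\nu\sum_{n\le Y}\lambda(n)|\rho(\nu M;n)|
\ll L^{8/(3\pi)}(\log L)^2\sum_{\nu\le L^2}\frac{f(\nu)}\nu.
\]
The last sum is at most
$\bigl(\sum_d\lambda(d)/d\bigr)\sum_{k\le L^2}1/k\ll\log L$.
\end{proof}

\section{Returning to the singular series}\label{sec:series}
We finish with the local computation of \cite[\S8]{U}. Let $h=2^i3^j$ with
$i,j\ge1$, and let $0<a<h$. The Euler factors of $\Sg(\{0,a,h\})$ at $2$
and $3$ are $4\cdot\one_{2\mid a}$ and $\frac98(1+\one_{3\mid a})$. A prime
$p\ge5$ divides at most one of $a$ and $h-a$. Its factor is
$\kappa_p=p^2(p-3)/(p-1)^3$ if it divides neither, and
$\kappa_p(1+\lambda(p))$ otherwise. With $\kappa=\prod_{p\ge5}\kappa_p$, this
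says that
\[
\Sg(\{0,a,h\})=\tfrac92\kappa\,(\one_{2\mid a}+\one_{6\mid a})f(a)f(h-a).
\]
Since $f(2n)=f(3n)=f(n)$, summation over $a$ and
Proposition~\ref{prop:conv} give
\begin{align*}
A_3(h)&=\tfrac92\kappa\bigl(C(h/2)+C(h/6)\bigr)\\
&=3\kappa P(h-\log h)+O\bigl((\log h)^{8/(3\pi)}(\log\log h)^3\bigr).
\end{align*}
The Euler factors of $\Sigma(h)$ at $2$ and $3$ have product $3$, and the
factor at $p\ge5$ is $p(p-2)/(p-1)^2=\kappa_p(1+2\lambda(p)/p)$. Hence
$3\kappa P=\Sigma(h)$, and Theorem~\ref{th:main} is proved.\qed

\end{document}
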